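\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand\Ss{\mathcal{S}}
\newcommand\SC{\mathrm{SC}}

\title{Massively Parallel Computation Beyond Embedded Planar Graphs:\\ The Space Threshold of Every Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The 1-vs-2-cycles conjecture rules out constant-round algorithms for most global graph problems in massively parallel computation (MPC) with strongly sublinear space. Holm and T\v{e}tek, and then Chang and Zheng, showed that a planar embedding of the input removes this barrier. We determine, for every graph, when side information of any kind can remove it.

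Let $H$ have $n$ edges, and let $\mu(H)$ be the least number of edges of a graph that is not a minor of $H$. For every constant $\delta>0$, one can annotate $H$ with $O(1)$ words per vertex on average so that connected components, minimum spanning forests, approximate minimum cuts and Laplacian linear systems on any weighted subgraph of $H$ take $O(1)$ rounds, with $\mu(H)\,n^{\delta}$ space per machine and linear total space. With $\mu(H)/n^{\delta}$ space per machine, the conjecture implies that each of these problems needs $\Omega(\log n)$ rounds, whatever the annotation.

In particular, we get fully scalable constant-round algorithms for all annotated minor-free graphs. We also solve Laplacian systems on embedded planar graphs to inverse polynomial accuracy in $O(1)$ rounds with $n^\delta$ space per machine, using no annotation other than the embedding.
\end{abstract}

\section{Introduction}

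Under the 1-vs-2-cycles conjecture, an MPC algorithm with $n^{1-\Omega(1)}$ space per machine needs $\Omega(\log n)$ rounds even to decide whether a union of cycles is connected. Holm and T\v{e}tek \cite{HT} observed that side information changes this. Given a straight-line planar embedding, they compute connected components and minimum spanning trees in $O(1)$ rounds with $n^{2/3+\delta}$ space per machine. Chang and Zheng \cite{CZ} reduced the space to $n^\delta$.

An embedding is a short annotation that does not depend on the edge weights and serves all subgraphs at once. Only planar graphs have one, and both papers rely heavily on geometry. This raises a more basic question: for which graphs, and with how much space, does \emph{any} such annotation allow constant-round algorithms?

We answer this question for every graph. Fix a \emph{host} graph $H$ with $n$ edges. The input is an arbitrary weighted subgraph of $H$, and the algorithm may use side information that depends only on $H$. Considering only graphs without isolated vertices, define
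\[
\mu(H)=\min\{|E(J)| : J \text{ is a simple graph that is not a minor of } H\}.
\]
Take any of four problems: connected components, minimum spanning forest, $(1+o(1))$-approximate minimum cut, or solving a Laplacian system to inverse polynomial accuracy. For every constant $\delta>0$ we prove the following, where $\Ss$ is the space per machine.
\begin{itemize}
\item If $\Ss\ge \mu(H)\,n^\delta$, then $O(1)$ rounds and $O(n)$ total space suffice (Theorems \ref{thm:mst}, \ref{thm:lap} and \ref{thm:cut}). The side information is a labeled spanning forest that we call a \emph{scaffold}. It can be found in polynomial time.
\item If $\Ss\le \mu(H)/n^\delta$, then under the conjecture $\Omega(\log n)$ rounds are necessary, even with arbitrary side information and polynomially many machines (Theorem \ref{thm:lower}).
\end{itemize}

Planar graphs have $\mu\le 9$, and $K_h$-minor-free graphs have $\mu\le\binom h2$. Graphs of genus $g$ have $\mu\le 9(g+1)$, as they exclude $g+1$ disjoint copies of $K_{3,3}$. Graphs that can be drawn with $X\ge1$ crossings have $\mu=O(\sqrt X)$, because cubic minors are topological minors and cubic expanders have quadratic crossing number. Under the conjecture, a family of hosts admits constant-round algorithms with $n^\delta$ space for every $\delta>0$ if and only if its clique minors have size $n^{o(1)}$. For hosts excluding a fixed minor, we also approximate single-source distances within $1+o(1)$ (Theorem \ref{thm:dist}).

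To our knowledge, the result on Laplacian systems is new even for embedded planar graphs. There the embedding alone is enough, at the cost of $O(n^{1+\delta})$ total space (Theorem \ref{thm:plane}). Electrical flows on any plane mesh with polynomially bounded conductances can thus be computed with a constant number of communication rounds.

\subsection{Previous work}

\subsubsection{Massively parallel computation}
Without side information, connectivity takes $O(\log D+\log\log n)$ rounds on graphs of diameter $D$ \cite{BDE}. Holm and T\v{e}tek \cite{HT} divide an embedded graph into regions by computing separators of a geometric cutting, following Chazelle and Seshadhri \cite{CS}. They then compress each region, as in \cite{EGIS}. Chang and Zheng \cite{CZ} repeat this by redrawing the compressed graph, and they also approximate planar distances and cuts. We keep this divide-and-compress outline. Our algorithms are randomized, while the framework of \cite{CZ} can be made deterministic. Gan, Wirth and Zhang \cite{GWZ} give constant-round algorithms for multidimensional grid graphs, again using coordinates.

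\subsubsection{Known host graphs}
Computing on subgraphs of a preprocessed network is known in distributed computing as the supported model \cite{SS}. Haeupler, Wajc and Zuzic \cite{HWZ} give CONGEST algorithms in that model that are nearly optimal for every network. Ghaffari and Haeupler \cite{GH} bound the complexity of global CONGEST problems in terms of the density of minors. We know of no earlier graph-by-graph characterization in MPC.

\subsubsection{Laplacian systems}
Simulating parallel solvers such as \cite{PS} takes polylogarithmically many rounds. We use the minor sparsifiers of Li and Schild \cite{LS}, which Forster et al.\ \cite{FGL} previously applied to Laplacian solving in CONGEST.

\subsection{Techniques}

\paragraph{\it Contraction instead of cuttings.}
Suppose first that $H$ has bounded degree and that we know an Euler tour of a spanning tree. Prefix sums then split the tree into a small number of subtrees of similar size. Contracting them gives a minor of $H$ whose vertices fit onto one machine. A minor that is much larger than $\mu(H)$ has small separators, so this machine can tell us how to divide the graph.

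\paragraph{\it Large degrees.}
For general graphs, a spanning tree is not enough. In a wheel, the spanning star says nothing about the rim. We show that every graph has a spanning forest of degree $n^{O(\delta)}$ whose contraction has constant treedepth. This is the scaffold. We split its heavy trees as before, and attach its light trees to random neighbors, one level at a time.

\paragraph{\it Keeping a scaffold.}
After dividing the graph, we replace each region by a small minor. To repeat the process, we need a scaffold of the new graph, which depends on the input and cannot be prepared in advance. The old scaffold may intersect the paths of the new graph many times, so we cannot afford to keep both. Instead, we reroute the scaffold along those paths. This raises its degree by at most two and takes the place of the graph drawing in \cite{CZ}.

\paragraph{\it Why $\mu(H)$ is the threshold.}
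Both directions use one explicit routing network. If $H$ excludes it as a minor, we get separators. If $H$ contains it, we can route any 1-vs-2-cycles instance through $H$ in $O(1)$ rounds.

\section{Preliminaries}

\subsection{Massively parallel computation}
Each machine stores, and in each round sends and receives, $O(\Ss)$ words of $O(\log n)$ bits. As in \cite{HT}, local computation is unrestricted. For $\Ss\ge n^{\Omega(1)}$, sorting and prefix sums take $O(1)$ rounds and linear total space \cite{GSZ}. So do predecessor search, table lookups and aggregation by key. We use these operations without comment.

Our lower bounds allow arbitrary side information. We therefore need the conjecture for non-uniform algorithms, which is the setting of \cite{RVW}.

\begin{conjecture}[1-vs-2 cycles]\label{conj}
For all constants $\epsilon,c>0$, distinguishing a cycle of length $N$ from two cycles of length $N/2$ with high probability takes $\Omega(\log N)$ rounds on $N^c$ machines with space $N^{1-\epsilon}$, even if the programs of the machines depend on $N$.
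\end{conjecture}

\subsection{Euler tours}
A forest is \emph{toured} if both directions of every edge know the identifier of their tree and their position in an Euler tour of that tree. The following is standard; see \cite{TV,CMM}.

\begin{fact}\label{fact:tour}
In $O(1)$ rounds we can root a toured forest and compute all subtree sums of given vertex weights. In $O(1)$ rounds we can also update the tours after deleting $O(\Ss)$ edges, or after inserting a maximal acyclic subset of $O(\Ss)$ given edges. This can be done for many disjoint forests in parallel, in linear total space.
\end{fact}

Indeed, subtrees are intervals of the tour. The updated edges cut the tours into $O(\Ss)$ intervals, and one machine computes how to concatenate them. Each edge then finds its new position by a predecessor search.

\subsection{Notation}
We fix a constant $\delta\in(0,1)$, on which hidden constants may depend. The host $H$ has $n$ edges, where $n$ is large, and $\mu$ is any known upper bound on $\mu(H)$. We set
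\[
B=\lceil n^{\delta/30}\rceil,\qquad q=\mu B^{20},\qquad r=qB^7 .
\]
Our algorithms assume $\Ss\ge\mu n^\delta$, so $rB^3=O(\Ss)$. We may assume $r<n$, since otherwise the input fits onto one machine. Minors may have parallel edges. We discard isolated vertices whenever they arise. To \emph{suppress} a vertex of degree two is to replace it and its edges by a single edge.

\section{MPC algorithm for dividing and shrinking a graph}

We need one fact about separators, which we prove in Section \ref{sec:sep}.

\begin{lemma}\label{lem:sep}
Let $Q$ be a minor of $H$ with $N$ vertices, and let $p\ge1$. In polynomial time and linear space, one can find a set $Z$ of $O\big(N\sqrt{\mu/p}\,\log^{3/2}n\big)$ vertices such that every component of $Q-Z$ has at most $p$ vertices.
\end{lemma}

\subsection{Scaffolds}

\begin{definition}
A \emph{scaffold} of a graph $G$ is a toured spanning forest $F$ of maximum degree $O(B)$ in which every tree has a \emph{level} in $\{1,\dots,d\}$, for some $d=O(1)$. Vertices inherit the level of their tree. We require for every $j$ that
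\begin{quote}
$(\star)$ a connected subgraph of $G$ whose vertices have level at most $j$ meets at most one tree of level $j$.
\end{quote}
\end{definition}

The forest need not be maximal: a component of $G$ may contain many trees. The following greedy construction is in the spirit of algorithms for low-degree Steiner trees \cite{FR}.

\begin{lemma}
Every graph $G$ with at most $n$ edges has a scaffold, and one can be found in polynomial time.
\end{lemma}
\begin{proof}
Start with no edges in $F$ and with $X_1=V(G)$. For $j=1,2,\dots$, as long as $X_j\neq\emptyset$, run the following phase. Call a tree \emph{alive} if it meets $X_j$, and start with $X_{j+1}=\emptyset$.

While $G-X_{j+1}$ contains a path between two different alive trees, choose such a path $P$ with no inner vertex in an alive tree. After contracting the trees, $P$ becomes a walk, which contains a simple path with the same ends. Add the edges of this simple path to $F$, which remains a forest. Charge the two endpoints of $P$. A vertex enters $X_{j+1}$ once it has been charged $B$ times in this phase.

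Each step merges two alive trees, so $|X_{j+1}|\le 2|X_j|/B$. Hence there are $d=O(1)$ phases. In a phase, a vertex gains at most $B$ edges through charges, and at most two more at the moment its tree becomes alive. The final degrees are thus at most $d(B+2)$.

Let the level of a final tree be the largest $j$ such that the tree meets $X_j$. Suppose a connected subgraph with levels at most $j$ meets two trees of level $j$. Its union with these trees is connected and avoids $X_{j+1}$. This union contains two vertices of $X_j$ that were in different trees at the end of phase $j$. Then the phase would not have ended. This proves $(\star)$.
\end{proof}

\subsection{Finding a division}

A \emph{division} of $G$ is a partition of $E(G)$ into a set $C$ and \emph{regions} with at most $r$ edges each. Every region $R$ has a set $K_R$ of \emph{terminals}, which includes all vertices of $R$ that are incident to an edge outside $R$.

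\begin{lemma}\label{lem:div}
Let $G$ be a minor of $H$ with $m>r$ edges, given with a scaffold. In $O(1)$ rounds and $O(m)$ total space, we can compute with high probability a division with $|C|+\sum_R|K_R|=O(m/B^5)$.
\end{lemma}

The algorithm is recursive and has depth $O(1)$. A recursive call, or \emph{cell}, has a vertex set $U$ and a set $E'$ of $m'$ edges. The root cell is $(V(G),E(G))$. If $m'\le r$, the cell is a leaf and $E'$ is a region. Otherwise the cell declares $O(q)$ vertices of $U$ \emph{shared}, moves some edges to $C$, and partitions the remaining vertices and edges among $O(B)$ children.

Edges of the scaffold $F$ that are moved to $C$ are called \emph{broken}. A cell will break $O(qB)$ edges, including all remaining edges of $F$ at the vertices it shares. We maintain the invariant that
\begin{quote}
(I) every edge with an endpoint in $U$ lies in $E'$ or in $C$, and every endpoint of an edge of $E'$ lies in $U$ or was shared by an ancestor.
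\end{quote}

Consider a cell that is not a leaf. The edges of $F\cap E'$ form a forest on $U$, which we keep toured by Fact \ref{fact:tour}. Each of its trees is either a tree of $F$ or is incident to an edge broken by an ancestor. There are $O(qB)$ trees of the second kind, and within this cell we give them level $d+1$. Property $(\star)$ still holds for $j\le d$.

We first partition $U$ into connected sets of two kinds, \emph{clusters} and \emph{blobs}. Initially there are none. Adjacency refers to $E'$, and the weight of a set is the sum of the weights of its vertices.

\medskip\noindent\textbf{Algorithm 1: Cluster a cell.}
\begin{enumerate}
\item Let $z=m'/q$. For $v\in U$, let $w(v)$ be the number of edges of $E'$ at $v$. If $w(v)>z$, share $v$ and reset $w(v)$ to $0$.
\item For $j=1,\dots,d+1$:
\begin{enumerate}[(a)]
\item Repeat $\lceil\log_B 2n\rceil+1$ times. For every unattached blob $b$, let $N(b)$ be the set of its non-shared neighbors of level $j$. Share every $v$ with
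\[
\sum_{b:\,v\in N(b)} \frac{w(b)}{|N(b)|}>z .
\]
If $N(b)\neq\emptyset$ and at least $|N(b)|/B$ of its vertices are still not shared, \emph{attach} $b$ to one of these, chosen uniformly and independently.
\item For a tree $\tau$ of level $j$, let $\tau^+$ be $\tau$ together with the blobs attached to it. These cease to be blobs. If $j\le d$, $w(\tau^+)\le z$, and $\tau$ is not adjacent to a cluster from an earlier iteration, make $\tau^+$ a blob.
\item Root every other tree $\tau$ of level $j$. Let $\sigma(v)$ be the weight of the subtree of $v$, including attached blobs, and let $f(v)=\lfloor\sigma(v)/z\rfloor$. Call $v$ \emph{critical} if $f(v)>0$ and $f(v)>f(c)$ for all children $c$ of $v$ (cf.\ \cite{GMT}). Each critical vertex, and each component of $\tau$ minus its critical vertices, forms a cluster together with the blobs attached to it.
\end{enumerate}
\end{enumerate}

\begin{claim}\label{cl:cluster}
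Algorithm 1 takes $O(1)$ rounds and $O(m')$ total space. With high probability:
\begin{enumerate}[(i)]
\item it shares $O(q)$ vertices, finds $O(q)$ critical vertices, and forms $O(qB)$ clusters;
\item every blob has weight at most $z$, and every cluster has weight at most $B^2z$;
\item every edge of $E'$ with exactly one endpoint in a given final blob has a shared endpoint.
\end{enumerate}
\end{claim}
\begin{proof}
Every step is an aggregation over $O(m')$ records or an application of Fact \ref{fact:tour}. The total weight is at most $2m'=2qz$.

\emph{Attaching blobs.} Step 1 shares at most $2q$ vertices, and so does each repetition in step (a). If a blob stays unattached in a repetition, then $N(b)$ shrinks by a factor of at least $B$. Hence after step (a), all level-$j$ neighbors of an unattached blob are shared. In one repetition, the weight attached to a vertex is a sum of independent variables in $[0,z]$ with mean at most $Bz$. By the Chernoff bound, it exceeds $2Bz$ with probability at most $e^{-B/3}$. So with high probability every vertex receives weight $O(Bz)$.

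\emph{Splitting trees.} We have $f(v)\ge\sum_c f(c)$, where $c$ ranges over the children of $v$. We claim that if $f(v)\ge1$, the subtree of $v$ has at most $2f(v)-1$ critical vertices. This is clear if no child has positive $f$. If at least two children do, induction bounds the count by $1+2f(v)-2$. If exactly one child $c$ does, then either $v$ is not critical or $f(v)\ge f(c)+1$, and the bound follows again. The sets $\tau^+$ that we split are disjoint, so there are at most $4q$ critical vertices.

Consider a component of non-critical vertices, with top vertex $v$. If $f(v)=0$, its weight is below $z$. Otherwise, descend through children with the same value of $f$ to a critical vertex $c$. The component avoids the subtree of $c$, so its weight is at most $\sigma(v)-\sigma(c)<z$. The cluster of a critical vertex has weight $O(Bz)\le B^2z$. This proves (ii).

For $j\le d$, property $(\star)$ shows that each earlier cluster is adjacent to at most one tree of level $j$. At most $2q$ trees of level $j$ have $w(\tau^+)>z$, and each critical vertex adds $O(B)$ clusters. So iteration $j$ at most doubles the number of clusters and adds $O(qB)$ more. Iteration $d+1$ adds $O(qB)$. This proves (i).

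\emph{Edges leaving blobs.} We show by induction that after iteration $j$, if $x$ is in a blob, $y$ is outside it, $xy\in E'$, and $y\in U$ has level at most $j$, then $x$ or $y$ is shared. Below, ``old'' means existing before iteration $j$. Note that new blobs arise only for $j\le d$, where $(\star)$ applies.

Suppose $x$ lies in an old blob $b$. If $y$ has level below $j$, the induction hypothesis applies. Let $y$ have level $j$. If $b$ was not attached, then $y$ is shared. If $b$ was attached to a tree $\tau$, then $(\star)$ gives $y\in\tau$, contradicting the choice of $y$.

Otherwise $x$ lies in a tree $\tau$ of level $j$, and its blob is $\tau^+$. By $(\star)$, $y$ does not have level $j$. By step (b), $y$ is not in an old cluster. So $y$ lies in an old blob. Had that blob been attached, $(\star)$ would force it to be attached to $\tau$, contradicting the choice of $y$. Hence it was not attached, and its neighbor $x$ is shared.

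The case $j=d+1$, together with (I), gives (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:div}]
We finish processing the cell. Break all edges of $F\cap E'$ at shared or critical vertices. There are $O(qB)$ of them. Every other edge of $F\cap E'$ lies within one blob or cluster.

Call an edge of $E'$ a \emph{link} if it joins two different clusters and has no shared endpoint. Sample each link with probability $r/m'$, and send the sample to one machine. With high probability it has size $O(r)$. The $N=O(qB)$ clusters and the sampled links form a minor $Q$ of $H$. Apply Lemma \ref{lem:sep} to $Q$ with $p=q/B^3$. Each component of $Q-Z$ forms a \emph{group}, and so does each single cluster of $Z$. A group has weight at most $pB^2z=m'/B$. Move all links between different groups to $C$.

The number of these links that are incident to $Z$ is at most
\[
|Z|\cdot B^2z=O\!\left(qB\sqrt{\frac{\mu B^3}{q}}\,\log^{3/2}n\right)\cdot\frac{B^2m'}{q}
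=O\!\left(\frac{m'\log^{3/2}n}{B^{11/2}}\right)\le\frac{m'}{B^5}.
\]
To bound the others, fix a labeling of the clusters by $\{0,\dots,N\}$ under which more than $m'/B^5$ links join different nonzero labels. The sample misses all these links with probability at most $e^{-r/B^5}=e^{-qB^2}$. There are $e^{O(qB\log n)}$ labelings, so with high probability this happens for none of them. Now label $Z$ by $0$ and the components of $Q-Z$ by distinct nonzero numbers. No sampled link joins two components, so at most $m'/B^5$ links do. As $qB\le m'/B^6$, the cell adds $O(m'/B^5)$ edges to $C$ in total.

To form the children, treat as an item each group, each blob, and each remaining edge with two shared endpoints. The last kind of item has weight $1$. Each item has weight at most $m'/B$, and the total is at most $3m'$. Using prefix sums, pack the items into $O(B)$ bins of weight at most $2m'/B$. Each bin becomes a child. It receives its edge items, the non-shared vertices of its other items, and all remaining edges at these vertices. This is well defined: by Claim \ref{cl:cluster}(iii) and the choice of $C$, a remaining edge with no shared endpoint lies within one item. Invariant (I) is preserved, and a child has at most $2m'/B$ edges.

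The depth of the recursion is therefore $O(1)$. Cells of equal depth are edge-disjoint and run in parallel. This gives the bounds on rounds and space, as well as $|C|=O(m/B^5)$.

Let $K_R$ consist of the vertices of $R$ that are shared or incident to $C$. By (I), this is a valid set of terminals. There are $O(m/r)$ inner cells and thus $O(mB/r)$ regions. Each region contains $O(q)$ shared vertices, and a non-shared vertex lies in at most one region. Hence $\sum_R|K_R|\le 2|C|+O(mqB/r)=O(m/B^5)$.
\end{proof}

\subsection{Shrinking the graph}

\begin{definition}
A \emph{$k$-skeleton} of a region is a set of at most $k$ edge-disjoint paths in the region, such that no inner vertex of a path is a terminal or lies on another path.
\end{definition}

\begin{lemma}\label{lem:shrink}
Take the division from Lemma \ref{lem:div}, possibly with one extra terminal, and an $O(B^3|K_R|)$-skeleton of every region $R$. In $O(1)$ rounds and $O(m)$ total space, we can compute a minor $G^*$ of $G$ with $O(m/B^2)$ edges, together with a scaffold, such that:
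\begin{enumerate}[(i)]
\item $G^*$ contains $C$ and all skeletons, with some inner vertices of their paths suppressed;
\item the new scaffold has the same $d$ as the old one, and its maximum degree is larger by at most two.
\end{enumerate}
\end{lemma}
\begin{proof}
The \emph{interior} of a skeleton path is the path without its two endpoints. Interiors are vertex-disjoint and avoid terminals. Let $\bar F$ be the union of $F$ and all interiors. Its degrees exceed those of $F$ by at most two.

\emph{The new graph.} In a region $R$, mark the terminals, the ends of the skeleton paths, and the ends of their interiors. Choose a maximal spanning forest of $\bar F\cap R$ that contains the interiors. Repeatedly delete its unmarked vertices of degree at most one, and then suppress its unmarked vertices of degree two. Call the result $T_R$. Every unmarked vertex of $T_R$ has degree at least three, so $T_R$ has $O(B^3|K_R|)$ vertices.

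Let $G^*$ consist of $C$, all forests $T_R$, and the first and last edge of every skeleton path. No deleted or suppressed vertex is an end of such an edge or is incident to an edge outside its region. So $G^*$ is a minor of $G$. It has $O(m/B^2)$ edges. The ends of each interior are marked, so no vertex of an interior is deleted, which gives (i).

\emph{The new forest.} Let $F^*$ be a maximal spanning forest of the union of the forests $T_R$ and the broken edges. A path in $\bar F$ splits at terminals into broken edges and paths within single regions. Moreover, two vertices of $T_R$ are connected in $T_R$ exactly when they are connected in $\bar F\cap R$. Hence two vertices of $G^*$ lie in the same tree of $F^*$ if and only if they lie in the same component of $\bar F$.

We compute $F^*$ and its tours by going up the recursion tree of Lemma \ref{lem:div}. No edge of any $T_R$ is incident to a shared vertex, so the leaves hold disjoint forests, which they tour locally. An inner cell takes the forests of its children and treats its other surviving vertices as singletons. It then inserts a maximal acyclic subset of the $O(qB)$ edges that it broke. Both ends of each such edge belong to this cell. By Fact \ref{fact:tour}, each of the $O(1)$ depths takes $O(1)$ rounds.

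\emph{The new levels.} Give each tree of $F^*$ the largest level of a tree of $F$ in the corresponding component of $\bar F$. To compute it, every vertex of $T_R$ records the largest level in its component of $\bar F\cap R$, every other vertex records its own level, and we take maxima over the trees of $F^*$. Nothing is missed, because a component of $\bar F\cap R$ with no surviving vertex has no terminal and is thus a whole component of $\bar F$.

Finally, take a connected subgraph of $G^*$ with new levels at most $j$. Undo the suppressions and add all components of $\bar F$ that it meets. This gives a connected subgraph of $G$ with old levels at most $j$. Each new tree of level $j$ that it meets contributes a different old tree of level $j$. So $(\star)$ for $F$ implies $(\star)$ for $F^*$.
\end{proof}

\section{MPC algorithms on graphs with a scaffold}

Throughout this section we are given $H$, a scaffold of $H$, and a weighted subgraph of $H$, which we call the \emph{instance}. We have $\Ss\ge\mu n^\delta$. All algorithms succeed with high probability.

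The algorithms share one outline. We divide the current host by Lemma \ref{lem:div} and place each region on a single machine. This machine chooses a skeleton consisting of edges of the instance, and may reweight it. Lemma \ref{lem:shrink} gives the next host. The next instance consists of the skeletons and of the edges of the instance in $C$. After $O(1)$ iterations, the host fits onto one machine. We solve the problem there and go back through the iterations. The sizes decrease geometrically, so storing all iterations takes $O(n)$ space. It remains to describe one iteration for each problem.

We will often obtain a skeleton from a minor. Suppose that the instance in $R$ has a minor with $k$ edges. Keep one edge of $R$ for each non-loop edge of the minor. In each branch set, keep a minimal tree that connects its terminals and the ends of kept edges. We call the edges of these trees \emph{contracted}. All their leaves are terminals or ends of kept edges, so the result is an $O(k+|K_R|)$-skeleton.

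\subsection{Connected components and minimum spanning forest}

\begin{theorem}\label{thm:mst}
The connected components and a minimum spanning forest of the instance can be computed in $O(1)$ rounds and $O(n)$ total space.
\end{theorem}
\begin{proof}
We compress regions as in \cite{EGIS,HT}. Break ties so that all weights are distinct. Let $T$ be the minimum spanning forest of the instance in a region $R$. Every other edge of the instance in $R$ is the heaviest edge of a cycle, so we discard it. Repeatedly remove non-terminal leaves of $T$. The removed edges are pendant at the time of removal, so they belong to the answer. What remains is an $O(|K_R|)$-skeleton.

When a path is replaced by one edge, that edge gets the weight of the heaviest edge of the path. Every cycle contains all of the path or none of it. Hence the heaviest edge belongs to the answer if and only if the new edge does, and the other edges of the path always do.

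These operations preserve connectivity between terminals. To label the components, each tree of $T$ takes the label of one of its terminals, or a fresh label if it has none.
\end{proof}

\subsection{Laplacian systems}

We view weights as conductances and their inverses as resistances. We write $L^+$ for the pseudoinverse of $L$, and $\|x\|_L=\sqrt{x^TLx}$.

\begin{theorem}\label{thm:lap}
Let $c$ be a constant. Let the instance have weights in $[n^{-c},n^c]$ and Laplacian $L$, and let $b$ be in the range of $L$. In $O(1)$ rounds and $O(n)$ total space, we can compute $x$ with $\|x-L^+b\|_L\le n^{-c}\|L^+b\|_L$.
\end{theorem}

The Schur complement $\SC(L,K)$ is the matrix of the quadratic form $y\mapsto\min\{x^TLx: x_K=y\}$. If $b$ is in the range of $L$ and supported on $K$, then $b^TL^+b=b^T\SC(L,K)^+b$. This value is the least energy of a flow with demands $b$. We write $\approx$ for equality up to a factor $1\pm O(1/B)$, both for numbers and for quadratic forms.

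\begin{fact}[Li and Schild \cite{LS}]\label{fact:ls}
For $\epsilon\in(0,1)$, a connected weighted graph with $k\ge2$ terminals has a reweighted minor with $O(k\log k/\epsilon^2)$ edges that preserves, within a factor $1\pm\epsilon$, the least energy of every demand vector supported on the terminals.
\end{fact}

\begin{claim}\label{cl:schur}
Let $L_R$ be the Laplacian of the instance in a region $R$, with weights in $[1/W,W]$ for $W=n^{O(1)}$. There is an $O(B^3|K_R|)$-skeleton with weights in $[n^{-O(1)},n^{O(1)}]$ whose Laplacian $L'_R$ satisfies $\SC(L'_R,K_R)\approx\SC(L_R,K_R)$.
\end{claim}
\begin{proof}
Treat each component separately, and drop those with at most one terminal. Apply Fact \ref{fact:ls} with $\epsilon=1/B$. Turn the minor into a skeleton in which contracted edges have resistance zero. It remains to bound the weights. Let $\eta=1/(n^4WB)$.

First raise every resistance below $\eta$ to $\eta$. In the original component, the total conductance at a vertex is at most $nW$, so demands $b$ need energy at least $\|b\|_\infty^2/(nW)$. The skeleton has an acyclic optimal flow, which carries at most $\|b\|_1\le2n\|b\|_\infty$ on each edge. Its energy grows by at most $4n^3\eta\|b\|_\infty^2$, which is a relative change of $O(1/B)$.

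Next raise every conductance below $\eta$ to $\eta$. Let $y$ be potentials on the terminals, and let $D=\max y-\min y$. In the original component, a path between the two extreme terminals has resistance at most $nW$, so the Schur complement form at $y$ is at least $D^2/(nW)$. The optimal extension of $y$ to the skeleton differs by at most $D$ across each edge. So the form grows by at most $n\eta D^2$, again a relative change of $O(1/B)$.

Finally, round the weights to $O(\log n)$ bits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lap}]
Use the skeletons of Claim \ref{cl:schur}, and add resistances when suppressing vertices. Over $O(1)$ iterations, the weights stay polynomially bounded.

Consider one iteration, with Laplacian $L$ before it and $L^*$ after it. Let $I$ be the set of non-terminal vertices of the regions, and let $K$ be the set of all other vertices. Then $L_{II}$ is block diagonal, with one block for each region. Writing $L_C$ for the Laplacian of the instance in $C$, we get
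\[
\SC(L,K)=L_C+\sum_R\SC(L_R,K_R)\approx L_C+\sum_R\SC(L'_R,K_R)=\SC(L^*,K).
\]

We construct a symmetric matrix $M$ such that $b^TMb\approx b^TL^+b$ for all $b$ in the range of $L$. For the last instance, let $M=L^+$. Given such a matrix $M^*$ for $L^*$, define $x=Mb$ by
\[
\hat b=b_K-L_{KI}L_{II}^+b_I,\qquad x_K=(M^*\hat b)_K,\qquad x_I=L_{II}^+(b_I-L_{IK}x_K),
\]
where $\hat b$ is padded with zeros. The matrix $M$ is symmetric. For $b$ in the range of $L$, the vector $\hat b$ lies in the range of $\SC(L,K)$, which equals the range of $\SC(L^*,K)$. By the definition of $M$ and by block elimination,
\[
b^TMb=b_I^TL_{II}^+b_I+\hat b^TM^*\hat b,\qquad
b^TL^+b=b_I^TL_{II}^+b_I+\hat b^T\SC(L,K)^+\hat b .
\]
Since $\hat b^TM^*\hat b\approx\hat b^T\SC(L^*,K)^+\hat b\approx\hat b^T\SC(L,K)^+\hat b$, and there are $O(1)$ iterations, $M$ is as required. Products with $L_{II}^+$ are computed within the regions, so we can apply $M$ in $O(1)$ rounds.

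Now start from $x=0$ and repeat $x\leftarrow x+M(b-Lx)$. Let $\Pi$ be the projection onto the range of $L$. One step multiplies the vector $L^{1/2}(x-L^+b)$ by $\Pi-L^{1/2}ML^{1/2}$, which has norm $O(1/B)$. So $O(1)$ steps give the required accuracy.

The whole computation composes $O(1)$ linear maps of norm $n^{O(1)}$, and $\|L^+b\|_L\ge n^{-O(1)}\|b\|_2$. It therefore suffices to evaluate each map with $O(\log n)$ bits of precision.
\end{proof}

The theorem extends to a Laplacian plus a nonnegative diagonal matrix whose nonzero entries obey the same bounds. It thus covers Dirichlet problems and undirected personalized PageRank. To see this, add a ground vertex adjacent to all vertices, and give it a new top level in the scaffold. This at most doubles $\mu$: if $H$ excludes $J$, then the new host excludes two disjoint copies of $J$.

\subsection{Minimum cut}

\begin{theorem}\label{thm:cut}
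For polynomially bounded positive integer capacities, the minimum cut value $\lambda$ of the instance can be approximated within $1\pm o(1)$ in $O(1)$ rounds and $O(n)$ total space. The answer is exact if $\lambda<B$.
\end{theorem}

\begin{fact}[Liu \cite{Liu}]\label{fact:liu}
In a multigraph with $k$ terminals, one can contract all but $O(kc^3)$ edges so that every bipartition of the terminals whose minimum cut is at most $c$ keeps its minimum cut value.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:cut}]
We first compute $\min(\lambda,B)$. Theorem \ref{thm:mst} detects whether $\lambda=0$. It thus suffices to compute the least \emph{positive} capacity of a cut, capped at $B$. In each region, record the least positive capacity of a cut one of whose sides consists of non-terminals of that region. Then apply Fact \ref{fact:liu} with $c=B$, viewing capacities as multiplicities. Contracted edges of the skeleton get capacity $B$, and an edge that replaces a path gets the least capacity on the path. Return the minimum of the recorded values and the answer for the next instance.

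A cut of capacity below $B$ in the next instance corresponds to a cut in a contraction of the current one, so the answer is not too small. Conversely, suppose that a least positive cut has capacity below $B$. It splits one component into two sides. If both sides contain terminals, apply Fact \ref{fact:liu} in each region. This gives a cut of no greater capacity in the next instance, and that capacity is positive because the terminals remain connected. Otherwise, one side has no terminals. The parts of this side in different regions are not adjacent, so one of them gives a recorded value that is at most the capacity of the cut.

For general $\lambda$, sample each unit of capacity with probability $p=B^{-i/2}$, for $i=0,1,\dots$, until the sampled graph has minimum cut below $B$. Return that value divided by $p$. If we stop at $i=0$, the answer is exact. Otherwise, by the Chernoff bound for one minimum cut, we stop no later than the first $i$ with $p\lambda<B/2$. So $i=O(1)$ and $p\lambda\ge\sqrt B/2$. Karger's sampling theorem \cite{Karger} states that, with high probability, all cuts are within a factor $1\pm O(\sqrt{\log n/(p\lambda)})$ of their expectations. This factor is $1\pm o(1)$.
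\end{proof}

\subsection{Distances in minor-free graphs}

\begin{theorem}\label{thm:dist}
Suppose that $H$ excludes a fixed minor and that the lengths are in $[n^{-O(1)},n^{O(1)}]$. The distances from a given vertex $s$ can be approximated within $1+o(1)$ in $O(1)$ rounds, with $O(n^\delta)$ space per machine and $O(n)$ total space.
\end{theorem}

\begin{fact}[Chang and Conroy \cite{CC}]\label{fact:cc}
Consider a graph on $O(n)$ vertices that excludes a fixed minor and has $k$ terminals and lengths in $[1,\Phi]$. It has a reweighted minor of size $k\cdot\mathrm{poly}(\log n,\log\Phi,1/\epsilon)$ that preserves distances between terminals within a factor $1+\epsilon$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:dist}]
Make $s$ a terminal in every iteration. Let the current lengths be in $[1/W,W]$. After scaling, apply Fact \ref{fact:cc} in each region with $\epsilon=1/\log n$, and give contracted edges length zero. Raise all lengths below $\epsilon/(nW)$ to that value, and lower all lengths above $2nW$ to $2nW$. The original finite distances between distinct terminals lie in $[1/W,nW]$, so this costs another factor $1+\epsilon$. Add lengths when suppressing vertices.

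A path between terminals splits at terminals into edges of $C$ and paths within regions. So the next instance preserves all distances between terminals within $1+O(\epsilon)$. Given estimates at the terminals, each region extends them to its other vertices by Dijkstra's algorithm.
\end{proof}

\section{Finding small separators}\label{sec:sep}

\subsection{A routing network}

Let $N=2^k\ge4$. A \emph{butterfly} has nodes $(\ell,x)$ for $0\le\ell\le k$ and $0\le x<N$. It joins $(\ell,x)$ to $(\ell+1,x)$ and to $(\ell+1,x\oplus2^\ell)$.

The network $\Gamma_N$ has columns $0,\dots,k$ with $N$ nodes each. Every two consecutive columns are the first and last layers of two otherwise disjoint butterflies. In addition, the nodes of column $0$ are joined in order by a path, and so are the nodes of column $k$. The network has $\Theta(N\log^2N)$ nodes and edges, and maximum degree at most $8$.

\begin{lemma}\label{lem:route}
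Every graph $J$ with at most $N/2$ edges and no isolated vertices can be obtained by contracting edges in a subgraph of $\Gamma_N$. This subgraph can be computed from $J$ in $O(1)$ rounds, with $N^{\Omega(1)}$ space per machine and polynomial total space.
\end{lemma}
\begin{proof}
We first route an arbitrary permutation $\pi$ along vertex-disjoint paths from column $0$ to column $k$. We combine radix sort with the classical packing routing on a butterfly \cite{Leighton}.

In column $j$, path $i$ uses the position equal to the lexicographic rank of the pair $(\pi(i)\bmod2^j,\,i)$. It thus starts at $i$ and ends at $\pi(i)$. Between columns $j$ and $j+1$, bit $j$ of $\pi(i)$ selects one of the two butterflies. The paths that use one butterfly keep their order and end at consecutive positions.

Within a butterfly, a path from position $s$ to position $t$ visits in layer $\ell$ the node that has the $\ell$ lowest bits of $t$ and the other bits of $s$. Suppose that it meets there another path, from $s'$ to $t'$. Then $|s-s'|<2^\ell$, and $2^\ell$ divides $t-t'$. This contradicts $0<|t-t'|\le|s-s'|$. So the paths are disjoint. They are determined by $k+1$ sorts, which run in parallel.

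Now number the ends of the edges of $J$ so that the ends at each vertex are consecutive. Let $\pi$ map the two ends of the $i$-th edge, counting from zero, to $2i$ and $2i+1$, and extend it to a permutation. Take the paths of all the ends. Add the edges of column $0$ between consecutive ends at the same vertex, and the edge $\{2i,2i+1\}$ of column $k$ for each edge $i$ of $J$. This subgraph contracts to $J$.
\end{proof}

\subsection{From an excluded network to separators}

It is known that graphs without small separators contain all small graphs as minors \cite{KR,Kriv,CN}. We prove the quantitative form that we need by the method of Plotkin, Rao and Smith \cite{PRS}, as adapted by Krivelevich and Nenadov \cite[Section 8]{Kriv}.

\begin{proof}[Proof of Lemma \ref{lem:sep}]
By Lemma \ref{lem:route} and the definition of $\mu$, the host $H$ excludes a network $\Gamma$ with $t=O(\mu\log^2n)$ nodes. So does $Q$. We first find $O(\sqrt{tN\log N})$ vertices whose removal leaves components of size at most $2N/3$. We may assume that $\ell=\sqrt{N/(t\log N)}\ge1$ and that $Q$ has a component $U$ with more than $2N/3$ vertices.

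We maintain a partition of $V(Q)$ into sets $A$, $Y$, $U$ and some branch sets. The set $U$ is connected, has more than $2N/3$ vertices, and has no edges to $A$. The branch sets form a minor model of an induced subgraph of $\Gamma$, and each has a neighbor in $U$. Initially $A=V(Q)\setminus U$.

In each step, run a breadth-first search in $Q[U]$. Suppose some layer is at most $1/\ell$ times as large as the union of the earlier layers, and also at most $1/\ell$ times as large as the union of the later layers. Then move this layer to $Y$. Otherwise, these unions grow by a factor $1+1/\ell$ per layer from both ends, so there are $O(\ell\log N)$ layers. In that case, pick a node $v$ of $\Gamma$ without a branch set. One exists, since $\Gamma$ is not a minor of $Q$. The branch set of $v$ consists of the root and at most eight search paths, which lead to neighbors of the branch sets of the nodes adjacent to $v$. It has $O(\ell\log N)$ vertices, which we remove from $U$.

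If all components of $Q[U]$ now have at most $2N/3$ vertices, output $Y$ and the branch sets. This is a valid separator, as $|A|<N/3$. Otherwise keep the largest component as $U$. Move the other components to $A$, together with all branch sets that have no neighbor in the new $U$. This restores the invariants, and $U$ has become smaller.

Each layer added to $Y$, except possibly the last, is accompanied by at least $\ell$ times as many vertices entering $A$. Hence $|Y|\le2N/\ell$, and the output has size $O(N/\ell+t\ell\log N)=O(\sqrt{tN\log N})$.

Now recurse on all components with more than $p$ vertices. A call on $s$ vertices costs $O(\sqrt{t\log N/s})$ per vertex. The calls that contain a given vertex have geometrically decreasing sizes, all above $p$. So $|Z|=O(N\sqrt{t\log N/p})$, as required.
\end{proof}

\section{A matching lower bound for every host}

\begin{theorem}\label{thm:lower}
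Assume Conjecture \ref{conj}, and fix $\delta>0$. Let $H$ be any graph with $n$ edges, and let $1\le\Ss\le\mu(H)/n^\delta$. On $n^{O(1)}$ machines with space $\Ss$, each of the problems in Theorems \ref{thm:mst}, \ref{thm:lap} and \ref{thm:cut} needs $\Omega(\log n)$ rounds on subgraphs of $H$. This holds with arbitrary side information about $H$.
\end{theorem}
\begin{proof}
Let $N$ be the largest power of two such that $\Gamma_N$ has fewer than $\mu(H)$ edges. Then $\Gamma_N$ is a minor of $H$, and $N=\Omega(\mu(H)/\log^2n)$. In particular, $n^{\delta/2}\le N\le n$ and $\Ss\le(N/2)^{1-\delta/2}$.

We build an algorithm for 1-vs-2 cycles on $N/2$ vertices, with space $(N/2)^{1-\delta/2}$ and $N^{O(1)}$ machines. The programs contain $H$, the side information, a minor model of $\Gamma_N$ in $H$, and a spanning tree of each branch set.

Given the input $J$, compute the subgraph of $\Gamma_N$ from Lemma \ref{lem:route}. Replace its nodes by the trees of their branch sets, and its edges by the corresponding edges of $H$. In $O(1)$ rounds, we get a subgraph of $H$ with as many components as $J$. Its components, the size of its spanning forest, and any approximation of its minimum cut each reveal whether it is connected.

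For Laplacian systems, take $c=3$. Give this subgraph conductances $1$, and give the rest of the model conductances $n^{-3}$. The resulting graph is connected. The effective resistance between the images of two vertices of $J$ is at most $n$ if they lie on one cycle, and at least $n^2$ otherwise. One Laplacian system distinguishes these cases. We test $O(\log n)$ random pairs in parallel.

In all cases, the conjecture implies that $\Omega(\log N)=\Omega(\log n)$ rounds are needed.
\end{proof}

\section{Scaffolds from embeddings}

\begin{theorem}\label{thm:plane}
Let $G$ be a graph with $n$ edges, given with a straight-line plane embedding whose coordinates have $O(\log n)$ bits. For every constant $\delta>0$, Laplacian systems on $G$ can be solved with the guarantee of Theorem \ref{thm:lap} in $O(1)$ rounds, with $O(n^\delta)$ space per machine and $O(n^{1+\delta})$ total space. No other side information is needed.
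\end{theorem}
\begin{proof}
We build a planar host that has $G$ as a minor, together with a scaffold. The construction resembles the trapezoid method of Preparata \cite{Prep}.

\emph{Fragments.} After a small shear, the vertices have distinct $x$-coordinates. Number the vertical lines through them $1,2,\dots$ from left to right. Add dummy lines on both sides, so that the lines are numbered $0,\dots,B^h$ for some $h=O(1)$. A \emph{slab of depth $i$} is the strip between lines $kB^{h-i}$ and $(k+1)B^{h-i}$, for an integer $k$. The depth of a line is the least depth of a slab that it bounds.

Cut each edge into $O(B)$ \emph{fragments}, one for each maximal slab that it spans. A fragment has the depth of its slab. Add a horizontal \emph{base} below the drawing, as the only fragment of depth $0$. A fragment of depth $i$ starts on a line of depth at most $i$, and its interior crosses only lines of depth greater than $i$.

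\emph{The host.} From each end of a non-base fragment, go vertically down to the first point in the interior of a fragment. Call this point the \emph{foot} of the end. Join each foot to the ends that have this foot by a vertical path, which we call a \emph{wall}. Ends at the same point become distinct consecutive nodes of their wall, ordered so that fragments leaving to the same side do not cross. Let $H$ consist of the walls and of the fragments, subdivided at the feet. It is planar, has maximum degree three, and has $O(nB)$ edges.

To find the feet, sort the fragments of each slab by height. Each end searches the $O(1)$ slabs that contain its line in their interior. A $B$-ary search takes $O(1)$ rounds and $O(nB^2)$ total space. Sorting then gives the walls and the subdivisions.

\emph{The scaffold.} Delete the last edge of each non-base fragment. What remains of that fragment hangs from its left end, which lies on a wall. Each wall hangs from its foot. In two such steps, the depth of the fragment strictly decreases. So we get a spanning tree of $H$, rooted at the left end of the base, that consists of paths nested $O(1)$ deep. At most one path hangs from each node.

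Label each path by the sequence $\pi$ of positions at which one branches off to reach it from the root. Suppose that the path has $k$ edges. Give its $i$-th edge the key $(\pi,i)$ in the direction away from the root, and the key $(\pi,2k+1-i)$ in the other direction. The keys are found by $O(1)$ lookups, and sorting them lexicographically gives an Euler tour. This tree is a scaffold with $d=1$.

\emph{The system.} Divide the resistance of each edge of $G$ equally among its pieces in $H$. Give resistance $\eta$ to the wall edges between coinciding ends, and leave all other edges of $H$ out of the instance. Choose one copy of each vertex of $G$. For $\eta=0$, demands on these copies have the same energy as in $G$. By the first estimate in the proof of Claim \ref{cl:schur}, a small enough $\eta=n^{-O(1)}$ changes these energies by a factor $1+O(1/B)$.

We have $\mu(H)\le9$. Build the matrix $M$ from the proof of Theorem \ref{thm:lap} for this instance, with $\delta/2$ in place of $\delta$. Its restriction to the chosen copies approximates the pseudoinverse of the Laplacian of $G$, on its range, within a factor $1\pm n^{-\Omega(1)}$. The final iteration of that proof, run on $G$, gives the solution.
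\end{proof}

\section{Open Problems}

\paragraph{\textit{(1.)} Flows.} Is $\mu(H)$ also the threshold for approximate maximum flow or minimum-cost flow? Our method needs minors of nearly linear size that preserve the behavior of a region at its terminals.

\paragraph{\textit{(2.)} Distances in general hosts.} Theorem \ref{thm:dist} requires a fixed excluded minor. Which parameter of $H$ is the threshold for $(1+\epsilon)$-approximate distances in general?

\paragraph{\textit{(3.)} Computing scaffolds.} Our construction of scaffolds for arbitrary graphs is sequential. Can it be carried out in $O(\log n)$ rounds? Can the total space in Theorem \ref{thm:plane} be made linear?

\end{document}
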